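\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\et}{\tilde e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Formation of Over-populated Tails in\\ conservative-in-the-mean Inelastic Maxwell Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the homogeneous Boltzmann equation for Maxwell molecules with a random restitution coefficient that preserves energy in the mean. Carrillo, Cordier and Toscani proved convergence in a weak metric to a steady state $f_\infty$ whose fourth moment can be infinite. We determine the large time behavior of the ratio $f(t,v)/f_\infty(v)$, uniformly on the whole velocity space. The result holds for every law of the restitution coefficient that produces a finite-energy steady state with a power tail. The initial datum need only be bounded by a multiple of $f_\infty$, and this condition is necessary. For data with thinner tails, the power tail is built behind a front that travels at an explicit speed in the variable $\log|v|$. We also find the exact rate of convergence in nearly critical weighted uniform norms and, under further moment conditions, an asymptotic equivalent of $f(t,v)$ ahead of the front.
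\end{abstract}

\section{Introduction}

This paper describes how a power-like tail is created by collisions that conserve energy only in the mean. The model is due to Carrillo, Cordier and Toscani \cite{CCT}, who made the restitution coefficient of the inelastic Maxwell model \cite{BCG} random. The equation is
\begin{equation}\label{BE}
\partial_tf=Q^+(f,f)-f,\qquad f(0)=f_0 ,
\end{equation}
where $Q^+(f,g)$ is the law of the post-collision velocity
\begin{equation}\label{V}
V(v,w)=v-\frac\gamma2\big(v-w-|v-w|\sigma\big),\qquad \gamma=\frac{1+\et}2 .
\end{equation}
Here $v,w\in\R^3$ have laws $f,g$, the vector $\sigma$ is uniform on $S^2$, and $\et\ge0$ satisfies $\langle\et^2\rangle=1$. The four variables are independent, and $\langle\cdot\rangle$ is the mean over $\et$.

In \cite{CCT}, solutions with isotropic pressure tensor are shown to converge to a steady state in the Fourier metric $d_{2+\alpha}$, at the rate $e^{-(1-\mathfrak A(\alpha))t}$, when an explicit constant $\mathfrak A(\alpha)$ is below one. If moreover $\mathfrak A(2)>1$, the steady state has infinite fourth moment. The motivating question, considered earlier in \cite{BG}, was whether power tails can develop from thin-tailed data without loss of energy.

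Stationary tails are now well understood through the smoothing transform \cite{DL,Gui,Liu}. For collisions given by random matrices, Bassetti and Matthes \cite{BM} proved equilibration under minimal hypotheses and identified the steady state as a Gaussian mixture. Buraczewski, Damek, Mentemeier and Mirek \cite{BDMM} found the exact asymptotics of its tail probabilities. Weak convergence for infinite energy is treated in \cite{BLM}. For constant restitution and regular data, convergence to the cooling state in $L^1$ and Sobolev norms is proved in \cite{CCC,FPTT}. None of these modes of convergence controls the relative error at large velocities, so they do not say where the tail of $f_\infty$ is present at time $t$.

The closest results on that question concern scalar models. Buraczewski, Collamore, Damek and Zienkiewicz \cite{BCDZ} obtained finite-time tail asymptotics for perpetuities, and the regimes we find are analogues of theirs. Gaussian limits for the time at which a branching random walk reaches a remote level appear in \cite{BMa,CRM}. Large deviations for Kac-type equations with heavy-tailed data are studied in \cite{BL}. These works deal with probabilities of events. We know of no corresponding pointwise result for \eqref{BE}.

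Our method has two parts. First, a fast particle sees its partners as being at rest, as in the cascade picture of Ben-Naim and Machta \cite{BNM}. A time-dependent form of Goldie's implicit renewal argument \cite{Gol,JO} makes this precise and gives the mass of each spherical shell. Second, three successive collisions spread a fast particle over a whole shell, with a density bounded from below. This Doeblin-type bound turns shell averages into pointwise values, with no smoothness or symmetry of $f_0$.

Section~\ref{s2} sets up the linear approximation, and Section~\ref{s3} collects the limit theorems we need. Section~\ref{s4} treats measure solutions and Section~\ref{s5} treats densities.

We close with a summary of the results. Put $S(s)=\mathfrak A(s-2)-1$. A finite-energy steady state with a power tail exists exactly when $S$ has a zero $s_*>2$ with finite slope $c=S'(s_*)$ (Theorem~\ref{steady}). For every such law and every $f_0\le Cf_\infty$, the main result, Theorem~\ref{main}, gives
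\[
\sup_{v\in\R^3}\Big|\frac{f(t,v)}{f_\infty(v)}-U(t,\log|v|)\Big|\longrightarrow0,
\]
where $U$ solves an explicit linear equation on the line. If $f_0$ has a thinner tail than $f_\infty$ and $S''(s_*)<\infty$, this reads
\begin{equation}\label{front}
\frac{f(t,v)}{f_\infty(v)}=\Phi\Big(\frac{ct-\log|v|}{\sqrt{S''(s_*)\,t}}\Big)+o(1)\qquad\text{uniformly in }v,
\end{equation}
with $\Phi$ the standard normal distribution function. For such data and $s$ slightly below $s_*$, the quantity $\sup_v|v|^{3+s}|f-f_\infty|$ is of exact order $t^{-1/2}e^{S(s)t}$ (Theorem~\ref{behind}). Finally, if $\et$ has all moments and $f_0$ decays faster than every power, Theorem~\ref{ahead} gives $f(t,v)$ up to a factor $1+o(1)$ on $\{|v|\le e^{Ct}\}$, for every $C$.

\section{Modelling issues and linear approximation}\label{s2}

\subsection{Random collisions}

We extend $Q^+$ bilinearly. For a probability measure $f_0$, the unique solution of \eqref{BE} is the increasing limit of the iteration
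\begin{equation}\label{iter}
f^0=0,\qquad f^{n+1}(t)=e^{-t}f_0+\int_0^te^{-(t-\tau)}Q^+(f^n,f^n)(\tau)\,d\tau .
\end{equation}
In particular $f(t)\ge e^{-t}f_0$. Momentum and energy are conserved. We call $f_0$ \emph{normalized} if it has unit mass, zero mean and second moment $3$. We write $M_p(g)=\int|v|^p\,d|g|$. Suprema of densities are essential suprema.

The rule \eqref{V} commutes with translations and dilations, and in law with rotations. Since $\gamma\ge1/2$, it is $3\gamma$-Lipschitz in each variable. Given $\gamma$, the vector $V(v,w)$ is uniform on the sphere with diameter $[v,v+\gamma(w-v)]$. Its component along any unit vector is therefore uniform on an interval of length $\gamma|v-w|$.

Let $\xi$ be uniform on $[0,1]$ and independent of $\gamma$, and define $a,b\ge0$ by
\[
a^2=\gamma^2\xi,\qquad b^2=1-\xi+(1-\gamma)^2\xi .
\]
Then $|V(0,v)|$ and $|V(v,0)|$ have the laws of $a|v|$ and $b|v|$. Bobylev's identity (see \cite{BCG,CCT}) reads
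\begin{equation}\label{bob}
\widehat{Q^+(f,f)}(k)=\E\,\hat f(k_-)\hat f(k_+),\qquad k_-=\tfrac\gamma2(k-|k|\sigma),\quad k_+=k-k_- ,
\end{equation}
and $(|k_-|,|k_+|)$ has the law of $(a|k|,b|k|)$. For $s>-2$ set
\[
m(s)=\E[a^s+b^s]=\frac2{s+2}\Big\langle\gamma^s+\frac{1-|1-\gamma|^{s+2}}{1-|1-\gamma|^2}\Big\rangle,\qquad S(s)=m(s)-1 ,
\]
the quotient being extended by continuity at $\gamma=2$. Thus $m(2+\alpha)$ is the constant $\mathfrak A(\alpha)$ of \cite{CCT}. The function $S$ is finite on $(-2,2]$, is strictly convex where finite, and vanishes at $2$. Our hypothesis on $\et$ is
\begin{equation}\tag{H}\label{H}
S(s_*)=0\quad\text{and}\quad c:=S'(s_*)<\infty\qquad\text{for some }s_*>2 ,
\end{equation}
where derivatives at $s_*$ are taken from the left. It implies that $S<0$ on $(2,s_*)$ and that $c>0$. We assume \eqref{H} from Section~\ref{s3} on, except when discussing its necessity.

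\subsection{Collisions with particles at rest}

Fix $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\int\chi=1$. The shell averages of a measure $g$ are
\[
h_s[g](y)=\int\psi_{s,y}\,dg,\qquad \psi_{s,y}(v)=|v|^s\chi(y-\log|v|).
\]
The error made by putting one partner at rest is measured by
\begin{gather*}
D\psi(v,w)=\E\big[\psi(V(v,w))-\psi(V(v,0))-\psi(V(0,w))\big],\\
r_s[f,g](y)=\iint D\psi_{s,y}\,df\,dg,\qquad \RR_s[f]=\iint D|\cdot|^s\,df\,df .
\end{gather*}
We write $r_s[f]=r_s[f,f]$. Let $\W$ be the Banach space of continuous functions on $\R$ with norm $\|\psi\|_\W=\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|\psi|$. Note that $\|h_s[g]\|_\W\le CM_s(g)$ and $\int h_s[g]=\int|v|^s\,dg$.

\begin{lemma}\label{defect}
Let $s\ge2$ and $m(s)<\infty$.
\begin{enumerate}
\item[i)] With $C$ depending only on $\chi$ and an upper bound for $s$,
\[
\|r_s[f,g]\|_\W\le C\langle\gamma^s\rangle\big(M_1(f)M_{s-1}(g)+M_{s-1}(f)M_1(g)\big).
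\]
Moreover $\int r_s[f]=\RR_s[f]$ when $M_{s-1}(f)<\infty$.
\item[ii)] Let $s$ range over $[2,\bar s]$, where $m(\bar s)<\infty$, and let $f$ range over probability measures with $M_p(f)\le C_0$, where $p>\bar s-1$. Then the functions $r_s[f]$ are locally equicontinuous and dominated by one element of $\W$. They form a relatively compact subset of $\W$, and depend continuously on $(s,f)$ for the weak topology on $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi_{s,y}$ vanishes for $|v|\le e^y/C$ and has Lipschitz constant at most $Ce^{(s-1)y}$. If $|w|\le|v|$, compare $V(v,w)$ with $V(v,0)$ and $V(0,w)$ with $0$. Otherwise exchange the roles. This gives
\[
|D\psi_{s,y}(v,w)|\le Ce^{(s-1)y}\min(|v|,|w|)\,\big\langle\gamma\,\one\{e^y\le C\gamma\max(|v|,|w|)\}\big\rangle .
\]
Summing over unit intervals gives the bound in i), and Fubini's theorem gives the identity. In ii), Markov's inequality yields, for some $\theta>0$,
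\[
|r_s[f](y)|\le Ce^{(s-1)y}\big\langle\gamma\min(1,\gamma^pe^{-py})\big\rangle\le C\big\langle\gamma^{\bar s}e^{-\theta|y-\log\gamma|}\big\rangle .
\]
The last function is in $\W$. The other claims follow because $(s,y)\mapsto\psi_{s,y}$ is continuous in the uniform norm and $D\psi_{s,y}$ is bounded and continuous.
\end{proof}

Define a measure $\nu_s$ of mass $m(s)$ and probability measures $\mu^s_t$ on $\R$ by
\[
\int\varphi\,d\nu_s=\E\big[a^s\varphi(\log a)+b^s\varphi(\log b)\big],\qquad
\mu_t^s=e^{-m(s)t}\sum_{n\ge0}\frac{t^n}{n!}\nu_s^{*n}.
\]
Testing \eqref{BE} against $\psi_{s,y}$ gives $\partial_th_s=\nu_s*h_s-h_s+r_s$. Both $h_s$ and $r_s$ are $O(e^{sy})$, and convolution with $\nu_s$ is bounded on such functions. Hence
\begin{equation}\label{duh}
e^{-S(s)t}h_s[f(t)]=\mu_t^s*h_s[f_0]+\int_0^te^{-S(s)\tau}\mu^s_{t-\tau}*r_s[f(\tau)]\,d\tau .
\end{equation}
If $f_0$ is normalized and $m(s)$, $M_s(f_0)$ are finite, then $M_s=M_s(f(t))$ is locally bounded by \eqref{iter}, and
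\begin{equation}\label{mom}
M_s'=S(s)M_s+\RR_s[f(t)],\qquad |\RR_s[f(t)]|\le CM_{s-1}\le CM_s^{1-1/s}.
\end{equation}

\section{Short review of limit theorems}\label{s3}

The measure $\mu_t^s$ is the law at time $t$ of a compound Poisson process, and
\[
\int e^{\theta y}\,d\mu^s_t(y)=e^{t(S(s+\theta)-S(s))}.
\]
We write $\mu_t=\mu_t^{s_*}$ and
\[
N_s(t,y)=\frac1{\sqrt{2\pi S''(s)}}\exp\Big(-\frac{(y-S'(s)t)^2}{2S''(s)t}\Big).
\]

\begin{proposition}\label{limit}
Let $J\subset[2,\infty)$ be a compact interval on which $m$ is finite.
\begin{enumerate}
\item[i)] {\bf Spreading.} For $s\in J$ we have $\|\mu_t^s*\psi\|_\infty\le C(1+t)^{-1/2}\|\psi\|_\W$. Also $\|\mu^s_t*\delta_z-\mu^s_t\|_{TV}\to0$ as $t\to\infty$, locally uniformly in $z$.
\item[ii)] {\bf Renewal theorem.} Let $\mathcal U=\int_0^\infty\mu_t\,dt$ and $\psi\in\W$. Then $\|\mathcal U*\psi\|_\infty\le C\|\psi\|_\W$, and $\mathcal U*\psi(y)\to c^{-1}\int\psi$ as $y\to+\infty$.
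\item[iii)] {\bf Local limit theorem.} If $m$ is finite near $J$, then $\sqrt t\,\mu_t^s*\psi(y)-N_s(t,y)\int\psi\to0$, uniformly for $y\in\R$, $s\in J$ and $\psi$ in compact subsets of $\W$.
\end{enumerate}
\end{proposition}

\begin{proof}
These facts are classical, and we only check that they apply. The law of $a$ shows that $\nu_s$ dominates a fixed multiple of Lebesgue measure on $[-2,-1]$. So $\mu_t^s$ has a compound Poisson convolution factor with uniform jumps. The local central limit theorem for densities \cite[XV.5]{Fel}, applied to that factor, gives i).

Since $\mathcal U=\sum_n\nu_{s_*}^{*n}$ and $\nu_{s_*}$ is a non-arithmetic probability measure with mean $c\in(0,\infty)$, ii) is the renewal theorem on the line \cite[XI.9]{Fel}.

Part iii) is Stone's theorem \cite{Sto} with a parameter. When $\hat\psi$ has compact support, it follows by Fourier inversion from $\operatorname{Re}S(s+i\theta)-S(s)\le-\min(1,\theta^2)/C$ and Taylor's formula, both uniform in $s\in J$. Such $\psi$ are dense in $\W$, and i) gives the general case.
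\end{proof}

By i), $\mu_t*\psi\to0$ uniformly if $\psi$ is bounded and vanishes at $\pm\infty$. Also, $\mu_t*(\psi-\chi_1*\psi)\to0$ uniformly if $\psi$ is bounded and $\chi_1$ is a probability density.

\begin{lemma}\label{source}
Let $J$ be as in Proposition~\ref{limit}~iii). Consider a family of data $(s,\eps,\psi_0,\psi(\cdot))$ with $s\in J$, $0<\eps\le C_0$ and $\|\psi(\tau)\|_\W\le C_0e^{-\eps\tau/C_0}$. Suppose that, for each $T$, all the functions $\psi_0$ and $\psi(\tau)$ with $\tau\le T/\eps$ lie in one compact subset of $\W$. Put
\[
k(t)=\mu_t^s*\psi_0+\int_0^t\mu^s_{t-\tau}*\psi(\tau)\,d\tau,\qquad B=\int_\R\psi_0+\int_0^\infty\!\!\int_\R\psi(\tau)\,dy\,d\tau .
\]
Then $\eps\sqrt{1+t}\,|k|\le C$. As $\eps\sqrt t\to\infty$, we have $\eps\sqrt{1+t}\,k(t,y)-\eps BN_s(t,y)\to0$, uniformly in $y$ and in the data.
\end{lemma}

\begin{proof}
Split the integral at $t/2$ and use Proposition~\ref{limit}~i). The times $\tau\ge T/\eps$ contribute at most
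\[
Ce^{-T/C_0}+C\eps(1+t)e^{-\eps t/(2C_0)}
\]
to $\eps\sqrt{1+t}\,|k|$, and at most $Ce^{-T/C_0}$ to $\eps|B|$. Taking $T=0$ gives the bound. For fixed $T$, the remaining times are $o(\sqrt t)$, so $N_s(t-\tau,y)-N_s(t,y)\to0$ uniformly in $y$. Apply Proposition~\ref{limit}~iii) to these times, and then let $T\to\infty$.
\end{proof}

\section{Large time behavior for measure solutions}\label{s4}

\subsection{Evolution of moments and Fourier transforms}

We use the following known fact \cite{DL,Liu}. Since $m(2)=1$ and $m<1$ on $(2,s_*)$, there is a random variable $W\ge0$ with $\E W=1$, with $\E W^{p/2}<\infty$ for $2<p<s_*$, and with the same law as $a^2W_1+b^2W_2$. Here $W_1,W_2$ are copies of $W$, independent of each other and of $(a,b)$. As $\PP(W=0)=\PP(W=0)^2$, we have $W>0$. By \eqref{bob},
\[
f_\infty(v)=\E\big[(2\pi W)^{-3/2}e^{-|v|^2/(2W)}\big]
\]
is a normalized steady state. It is positive, radial and decreasing in $|v|$.

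\begin{lemma}\label{weak}
Let $f_0$ be normalized, with $M_p(f_0)<\infty$ for $0<p<s_*$. Then these moments stay bounded in time, and for some $\theta>0$
\[
|\hat f(t,k)-\hat f_\infty(k)|\le Ce^{-\theta t}(1+|k|^3).
\]
\end{lemma}

\begin{proof}
The moment bounds follow from \eqref{mom}. Write $V=\frac12(v+w)+\frac{1-\gamma}2(v-w)+\frac\gamma2|v-w|\sigma$. Computing $\E[V\otimes V]$ shows that the traceless part of $\int v\otimes v\,df(t)$ decays like $e^{-\zeta t}$, where
\[
\zeta=\tfrac12\big(1-\langle(1-\gamma)^2\rangle\big)=\tfrac14(1+\langle\et\rangle)>0 .
\]
Fix $2<p<\min(3,s_*)$ and put $\Delta=|\hat f-\hat f_\infty|$. Taylor's formula gives $\Delta(t,k)\le Ce^{-\zeta t}|k|^2+C|k|^p$.

Let $\mathcal L\varphi(k)=\E[\varphi(k_-)+\varphi(k_+)]$. By \eqref{bob}, $\partial_t\Delta\le\mathcal L\Delta-\Delta$ in Duhamel form. Iterating gives $\Delta(2t)\le e^{t(\mathcal L-1)}\Delta(t)$. Since $\mathcal L|k|^p=m(p)|k|^p$, we obtain $\Delta(2t,k)\le Ce^{-\zeta t}|k|^2+Ce^{S(p)t}|k|^p$.
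\end{proof}

\subsection{Power tails of stationary states}

The first half of the next theorem is essentially the known tail estimate for $W$ \cite{Gui,Liu,JO}. We prove it because the form of the constant is needed later.

\begin{theorem}\label{steady}
Under \eqref{H},
\begin{equation}\label{tail}
\lim_{|v|\to\infty}4\pi|v|^{3+s_*}f_\infty(v)=\kappa:=\RR_{s_*}[f_\infty]/c\in(0,\infty).
\end{equation}
Conversely, suppose that a stationary probability measure $g$ satisfies $C^{-1}\le R^sg(|v|>R)\le C$ for some $s>2$ and all $R\ge1$. Then \eqref{H} holds with $s_*=s$.
\end{theorem}

\begin{proof}
Let $h_\infty=h_{s_*}[f_\infty]$, $r_\infty=r_{s_*}[f_\infty]$ and $2<p<s_*$. Then $h_\infty(y)\le Ce^{(s_*-p)y}$, so $\mu_t*h_\infty(y)\le Ce^{(s_*-p)y+S(p)t}\to0$. By \eqref{duh}, $h_\infty=\mathcal U*r_\infty$, which tends to $\kappa$ at $+\infty$. Since $\chi$ is arbitrary and $f_\infty$ is monotone in $|v|$, the limit in \eqref{tail} follows.

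Let $C_p$ be the $p$-th moment of the standard Gaussian on $\R^3$. By \eqref{mom},
\[
\RR_p[f_\infty]=-S(p)M_p(f_\infty)=C_p\,\E\big[(a^2W_1+b^2W_2)^{p/2}-(a^2W_1)^{p/2}-(b^2W_2)^{p/2}\big].
\]
Let $p\uparrow s_*$. Lemma~\ref{defect}~ii) and Fatou's lemma give $\kappa>0$.

For the converse, let $2<p<s$. Then $C^{-1}(s-p)^{-1}\le M_p(g)<\infty$. If $v,w$ have law $g$, then $V-v$ has a finite $p$-th moment, so $\langle\gamma^p\rangle<\infty$. Stationarity, Lemma~\ref{defect}~i) and the bound $\langle\gamma^p\rangle\le Cm(p)$ give
\[
|m(p)-1|=|\RR_p[g]|/M_p(g)\le C\,m(p)\,(s-p).
\]
Letting $p\uparrow s$ yields $m(s)=1$ and a finite left derivative at $s$.
\end{proof}

\begin{remark}
Suppose that $\et\not\equiv1$ has all moments, for instance that it is bounded. Then $\PP(\gamma>1)>0$, so $S(s)\to\infty$, and \eqref{H} is equivalent to $S'(2)<0$. If $S'(2)\ge0$, the only finite-energy steady states are Dirac masses. Indeed, for a centered one, iterating \eqref{bob} gives $|1-\hat g(k)|\le\E\min(2,C|k|^2Z_n)$. Here $Z_n$ is the additive martingale of the branching random walk with weights $(a^2,b^2)$, and $Z_n\to0$ almost surely when $S'(2)\ge0$ \cite{Lyo}. For these laws, \eqref{H} thus holds whenever there is a nontrivial finite-energy steady state.
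\end{remark}

\subsection{Evolution of the tails}

Let $F(t,R)$ and $F_\infty(R)$ be the masses that $f(t)$ and $f_\infty$ give to $\{|v|>R\}$. Define
\begin{equation}\label{U}
U_0(y)=\begin{cases}1,&y<0,\\ F(0,e^y)/F_\infty(e^y),&y\ge0,\end{cases}\qquad\quad U(t,\cdot)=\mu_t*U_0 .
\end{equation}
Thus $\partial_tU=\nu_{s_*}*U-U$.

\begin{theorem}\label{measure}
Let $f_0$ be a normalized measure with $F(0,\cdot)\le CF_\infty$. Then
\[
\lim_{t\to\infty}\ \sup_{R>0}\Big|\frac{F(t,R)}{F_\infty(R)}-U(t,\log R)\Big|=0 .
\]
Moreover, for every $\chi$, the function $h(t,y)=h_{s_*}[f(t)](y)$ is bounded, and
\begin{equation}\label{hU}
h(t,y)-\kappa U(t,y)\to0\qquad\text{as }\min(t,y)\to\infty .
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{weak} and \ref{defect}, the functions $\rho_T=\sup_{\tau\ge T}|r_{s_*}[f(\tau)]-r_\infty|$ belong to $\W$, and $\|\rho_T\|_\W\to0$. Subtracting the identities \eqref{duh} for $f$ and $f_\infty$, we get for $t\ge T$
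\[
\big|h(t)-h_\infty-\mu_t*(h(0)-h_\infty)\big|\le\int_0^T\mu_{t-\tau}*\rho_0\,d\tau+\mathcal U*\rho_T .
\]
By Proposition~\ref{limit}, the left side is bounded and tends to zero uniformly in $y$. Since $h(0)$ and $h_\infty$ are bounded, so is $h$. The function $h_\infty-\kappa\one_{[0,\infty)}$ vanishes at $\pm\infty$. Hence, as $\min(t,y)\to\infty$,
\begin{equation}\label{h1}
h(t,y)=\kappa\,\mu_t*\one_{(-\infty,0)}(y)+\mu_t*h(0)(y)+o(1).
\end{equation}

Let $\eta_t$ be the image of $|v|^{s_*}f(t)$ under $v\mapsto\log|v|$, and let $\chi_0(z)=s_*e^{s_*z}\one_{z<0}$. Then
\[
h(t)=\chi*\eta_t,\qquad s_*e^{s_*y}F(t,e^y)=\chi_0*\eta_t(y).
\]
Both $\mu_t*\chi*\eta_0$ and $\mu_t*\chi_0*\eta_0$ differ from $\mu_t*\chi*\chi_0*\eta_0$ by a uniform $o(1)$. By \eqref{tail}, $s_*R^{s_*}F_\infty(R)\to\kappa$, so the bounded function $\chi_0*\eta_0-\kappa U_0\one_{[0,\infty)}$ vanishes at $\pm\infty$. Thus \eqref{h1} gives \eqref{hU}.

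Since $h$ is bounded, so is $\eta_t([y,y+1])$. Truncate $\chi_0$ and approximate it from above and below by smooth functions. Then \eqref{hU} gives $\chi_0*\eta_t-\kappa U\to0$, which is the claim for $R\to\infty$. For bounded $R$, the ratio $F/F_\infty$ tends to $1$ uniformly by Lemma~\ref{weak}. So does $U(t,\log R)$, by the law of large numbers.
\end{proof}

\section{Large time behavior for densities}\label{s5}

In this section $f_0$ is a normalized density with
\begin{equation}\label{data}
f_0(v)\le C(1+|v|)^{-3-s_*}.
\end{equation}

\subsection{Evolution of the uniform norm}

Following Carleman and Arkeryd \cite{Car,Ark}, we control integrals over planes together with the uniform norm. For $g\ge0$, let $\Pi(g)$ be the supremum of the one-dimensional marginal densities of $g$, over all directions. For $0<q<3$, rearrangement gives
\begin{equation}\label{riesz}
I_q(g):=\sup_x\int\frac{g(v)}{|v-x|^q}\,dv\le C\|g\|_\infty^{q/3}\|g\|_1^{1-q/3}.
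\end{equation}

In law, $V(v,w)=v+\gamma\,(n\cdot(w-v))\,n$, where $n\in S^2$ has density $(n\cdot(w-v))_+/(\pi|w-v|)$. Polar coordinates around $v$ then give Carleman's formula. For fixed $\gamma$, the density of $Q^+(\delta_v,g)$ at $v+\rho n$ is
\begin{equation}\label{carl}
\frac1{\pi\gamma^2\rho}\times\Big(\text{density at $\rho/\gamma$ of the image of }\frac{g(dw)}{|w-v|}\text{ under }w\mapsto n\cdot(w-v)\Big).
\end{equation}
In this formula $|w-v|\ge\rho/\gamma$. Recalling also the marginals of a uniform measure on a sphere, we obtain
\begin{equation}\label{Qinf}
\|Q^+(g_1,g_2)\|_\infty\le I_2(g_1)\,\Pi(g_2),\qquad
\Pi(Q^+(g_1,g_2))\le2\iint\frac{g_1(v)g_2(w)}{|v-w|}\,dv\,dw .
\end{equation}

\begin{lemma}\label{sup}
The quantities $\|f(t)\|_\infty$ and $\Pi(f(t))$ are bounded in time, and they are finite for $f_\infty$. For some $\theta>0$, the difference $d=f-f_\infty$ satisfies
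\[
\|d(t)\|_\infty+\int(1+|v|^{s_*-1})\,|d(t,v)|\,dv\le Ce^{-\theta t}.
\]
\end{lemma}

\begin{proof}
Let $A_n=\sup_t\|f^n(t)\|_\infty$, with $f^n$ as in \eqref{iter}. By \eqref{riesz}, \eqref{Qinf} and induction, $A_n<\infty$ and $\Pi(f^n(t))\le C(1+A_n^{1/3})$. So $f(t)$ has a density.

The set $\{f(t):t\ge0\}\cup\{f_\infty\}$ is weakly compact and its elements have no atoms. Hence the largest mass $\phi(\rho)$ that they give to a ball of radius $\rho$ tends to zero with $\rho$. Since $f^n\le f$, splitting the integral in $I_2$ at radius $\rho$ gives
\[
A_{n+1}\le\|f_0\|_\infty+C\big(\rho^{-2}+\phi(\rho)^{1/3}A_n^{2/3}\big)\big(1+A_n^{1/3}\big)\le C'+\tfrac12A_n
\]
for a small fixed $\rho$. This proves the bounds for $f(t)$, and they pass to the weak limit $f_\infty$.

Next we use a smoothing estimate in the spirit of Bouchut and Desvillettes \cite{BD}. Let $g$ be $f(t)$ or $f_\infty$, so that $\hat g$ is bounded in $H^1$. The integral of $|\hat g|^2$ over any sphere is at most $2\|\hat g\|_2\|\nabla\hat g\|_2$. Therefore $\E|\hat g(k_-)|^2\le C|k|^{-2}$. Write $b=|k_+|/|k|$. Since $|\hat g|\le1$ and $\E b^{-15/8}<\infty$, H\"older's inequality gives
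\[
|\widehat{Q^+(g,g)}(k)|^2\le\E\big[b^{-3/2}|\hat g(k_-)|^2\big]\,\E\big[b^{3/2}|\hat g(k_+)|^2\big]\le C|k|^{-2/5}\,\E\big[b^{3/2}|\hat g(k_+)|^2\big].
\]
By rotation invariance, the last expectation has integral $\E[b^{-3/2}]\,\|\hat g\|_2^2$ over $k$. Thus
\[
q:=Q^+(f,f)-Q^+(f_\infty,f_\infty)=Q^+(d,f_\infty)+Q^+(f,d)
\]
is bounded in $H^{1/5}$. By \eqref{bob} and Lemma~\ref{weak}, interpolated with $|\hat d|\le2$, we also have $|\hat q|\le Ce^{-\theta t}(1+|k|^2)$ for some $\theta>0$. So $\|q\|_2$ decays exponentially.

Since $\partial_td+d=q$, the same holds for $\|d\|_2$. By the moment bounds, it then holds for the weighted $L^1$ norm. Finally, \eqref{riesz} and \eqref{Qinf} give
\[
\Pi(|q|)\le C\|d\|_1,\qquad \|q\|_\infty\le C\|d\|_1^{1/3}+C\,\Pi(|d|).
\]
Hence first $\Pi(|d|)$, and then $\|d\|_\infty$, decay exponentially.
\end{proof}

The lemma applies to a Maxwellian datum, so $f_\infty$ is bounded. By \eqref{tail}, it is comparable to $(1+|v|)^{-3-s_*}$. Condition \eqref{data} is therefore equivalent to $f_0\le Cf_\infty$.

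\subsection{From shell averages to pointwise values}

Fix $s_1\ge s_*$ with $m(s_1)<\infty$. All estimates below are uniform in $s\in[2,s_1]$. Put $\omega_s(v)=|v|^{-3-s}$ and $\|g\|_{(s)}=\sup|g|/\omega_s$. Define
\[
K_w\varphi=Q^+(\varphi,\delta_w)+Q^+(\delta_w,\varphi),\qquad
\K[g]\varphi=\int g(w)\,K_w\big(\varphi\one_{\{|\cdot|>|w|\}}\big)\,dw ,
\]
and let $\K_t=\K[f(t)]$. Ordering the two partners by speed shows that $Q^+(g,g)=\K[g]g$. So $f$ solves the linear equation $\partial_tf=\K_tf-f$, where $\K_t$ is positive and bounded on $L^1$.

By translation and rotation invariance, for all $s>-2$ and $\varphi\ge0$,
\begin{equation}\label{eig}
K_w\big[\omega_s(\cdot-w)\,\varphi(|\cdot-w|)\big](x)=\omega_s(x-w)\int\varphi(e^{-z}|x-w|)\,d\nu_s(z).
\end{equation}

\begin{lemma}\label{global}
If $g\ge0$ and $\int(1+|w|^2)g\le8$, then
\[
\K[g]\omega_s(x)\le C\big(\|g\|_1+\|g\|_\infty^{7/18}(1+|x|)^{-1/18}\big)\,\omega_s(x).
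\]
In particular $\K_t\omega_s\le C\omega_s$ for all $t$.
\end{lemma}

\begin{proof}
If $|v|>|w|$, then $|v-w|\le2|v|$, so $\omega_s(v)\le C\omega_s(v-w)$. By \eqref{eig}, the partners with $|x-w|\ge|x|/2$ contribute at most $C\|g\|_1\omega_s(x)$.

For the other partners we have $|v|>|w|>|x|/2$, and so
\[
\omega_s(v)\le C\omega_s(x)\,|x|^{7/6}\,|v-w|^{-7/6}.
\]
Use \eqref{eig} with the exponent $-11/6$, and then \eqref{riesz}. These partners contribute at most
\[
C\omega_s(x)|x|^{7/6}\,I_{7/6}\big(g\one_{\{|w|>|x|/2\}}\big)\le C\omega_s(x)|x|^{7/6}\,\|g\|_\infty^{7/18}(1+|x|)^{-11/9}.\qedhere
\]
\end{proof}

To study velocities of size $R$, we conjugate $\K_t$ by a dilation:
\[
\K^R_t\varphi=\int f(t,w)\,K_{w/R}\big(\varphi\one_{\{|\cdot|>|w|/R\}}\big)\,dw .
\]
After division by $e^{S(s)}\omega_s$, the linear evolution from time $t$ to time $t+1$ becomes the positive operator on $L^\infty$
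\begin{equation}\label{P}
PH=\frac{e^{-m(s)}}{\omega_s}\sum_{j\ge0}\ \int_{t<\tau_1<\dots<\tau_j<t+1}\K^R_{\tau_j}\cdots\K^R_{\tau_1}(\omega_sH)\,d\tau .
\end{equation}
From now on $\chi$ is supported in $(-\log2000,-\log1000)$. Let $\varpi$ be the probability measure $\chi(-\log|v|)\,dv/(4\pi|v|^3)$, and let $\Omega=\{1\le|x|\le2\}$.

\begin{lemma}\label{doeblin}
There is $\delta\in(0,1)$ with the following property. For every $\eps>0$ there are $L$ and $R_0$ such that, for $R\ge R_0$ and $t\ge0$, we have on $\Omega$
\[
|P1-1|\le\eps,\qquad P\one_{\{|v|\notin[1/L,L]\}}\le\eps,\qquad PH\ge\delta\,\varpi(H)\ \text{ for all }H\ge0 .
\]
\end{lemma}

\begin{proof}
\emph{The first two bounds.} We claim that, for each $j$, each compact $A\subset\R^3\setminus\{0\}$ and each $\eps>0$, there is a compact $A'\subset\R^3\setminus\{0\}$ such that
\begin{equation}\label{prod}
\big|\K^R_{\tau_j}\cdots\K^R_{\tau_1}\omega_s-m(s)^j\omega_s\big|+\K^R_{\tau_j}\cdots\K^R_{\tau_1}(\omega_s\one_{\R^3\setminus A'})\le\eps\,\omega_s\quad\text{on }A
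\end{equation}
for large $R$, uniformly in the times.

Let $j=1$ and take $\eta$ small. Consider a rescaled partner with $|w|\le\eta^2$. On the set $Z=\{2\eta\le|v-w|\le1/\eta\}$ we have $|v|>|w|$ and $\omega_s(v)=(1+O(\eta))\,\omega_s(v-w)$. Outside $Z$ we have $\omega_s(v)\one_{\{|v|>|w|\}}\le C\omega_s(v-w)$. The measures $\nu_s\le\nu_2+\nu_{s_1}$ are tight. So by \eqref{eig}, as $\eta\to0$, the set $Z$ contributes $(m(s)+o(1))\omega_s$ on $A$, and its complement contributes $o(1)\omega_s$. We take $A'=\{\eta\le|v|\le2/\eta\}$, which contains $Z$.

For fixed $\eta$, the remaining partners have mass $O(R^{-2})$. By Lemma~\ref{global}, they contribute $O(R^{-1/18})\omega_s$ on $A$. This proves \eqref{prod} for $j=1$.

For general $j$, apply the case $j=1$ to the outermost operator. On the resulting compact set use the case $j-1$, and outside it use the bound $C^{j-1}\omega_s$. This proves \eqref{prod}. The terms of \eqref{P} are bounded by $C^j/j!$, so the first two bounds follow.

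\emph{The lower bound.} In \eqref{P} keep only the term $j=3$, the part $Q^+(\delta_w,\cdot)$ of each $K_w$, rescaled partners with $|w_i|\le1/10$, and values $\gamma_i\le1$. For large $R$ these choices have total weight bounded from below, because $\PP(\et\le1)>0$. Start from $Y_0=y$ with $1000\le|y|\le2000$, and put
\[
Y_i=V(w_i,Y_{i-1})=w_i+\tfrac{\gamma_i}2\big(Y_{i-1}-w_i+|Y_{i-1}-w_i|\sigma_i\big),\qquad i=1,2,3 .
\]
Then $|Y_i|\le|Y_{i-1}|+1/5$. So the constraints $|Y_{i-1}|>|w_i|$ hold automatically when $Y_3\in\Omega$. It suffices to bound the density of $Y_3$ on $\Omega$ from below by an absolute constant.

Fix $n\in S^2$ and let $\ell(z)=n\cdot z+|z|$. For any unit vector $u$ we have $0\le\ell(u+\sigma_1)\le4$ and
\[
\E\,\ell(u+\sigma_1)=n\cdot u+\tfrac43\ge\tfrac13 .
\]
Hence $\ell(u+\sigma_1)\ge1/6$ with probability at least $1/24$. Take $u$ to be the direction of $y-w_1$. On this event $\ell(Y_1-w_2)\ge999/24-2/5>41$.

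Given $Y_1$, the variable $n\cdot Y_2$ is uniform on an interval of length at most $2001$. Its left endpoint is at most $1/10$, and its right endpoint is at least $\ell(Y_1-w_2)/4-1/10$. Thus, for every $n$, the density of $n\cdot Y_2$ is at least $(24\cdot2001)^{-1}$ on $[1/2,5]$.

If $w_3+\rho n\in\Omega$, then $0.9\le\rho\le2.1$, so $n\cdot w_3+\rho/\gamma_3\in[1/2,5]$. Since $|Y_2-w_3|\le2001$, formula \eqref{carl} gives the required lower bound.
\end{proof}

We call a bounded function $u(t,y)$ \emph{slowly varying} if, for every $L$,
\[
\sup_{y\in\R,\ |z|\le L}\big(|u(t,y+z)-u(t,y)|+|u(t+1,y)-u(t,y)|\big)\to0\qquad\text{as }t\to\infty .
\]
By Proposition~\ref{limit}~i), $U$ is slowly varying. So is $N_s$, locally uniformly in $s$.

\begin{proposition}\label{upgrade}
Let $s\in[2,s_1]$ and $\lambda(t)=e^{S(s)t}(1+t)^{-\beta}$, where $\beta\in\{0,1/2\}$. Let $g$ solve $\partial_tg=\K_tg-g+q$ in $L^1$, with
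\[
\|g(0)\|_{(s)}\le C_0,\qquad \|g(t)\|_\infty+\|h_s[g(t)]\|_\infty+(1+t)\|q(t)\|_{(s)}\le C_0\lambda(t).
\]
Let $u$ be slowly varying with $|u|\le C_0$, and set
\begin{align*}
E(t,R)&=\sup_{|v|\ge R}\big|4\pi|v|^{3+s}g(t,v)/\lambda(t)-u(t,\log|v|)\big|,\\
\bar E(t,R)&=\sup_{y\ge\log R}\big|h_s[g(t)](y)/\lambda(t)-u(t,y)\big| .
\end{align*}
Then for every $\eps_0>0$ there is $T$ such that
\[
E(t,R)\le\eps_0+\sup_{t/2\le\tau\le t}\bar E(\tau,\sqrt R)\qquad\text{for }t,R\ge T .
\]
The number $T$ depends on $s,g,q,u$ only through $C_0$ and the rate of slow variation of $u$.
\end{proposition}

\begin{proof}
Let $H(t,v)=4\pi|v|^{3+s}g(t,v)/\lambda(t)$. Then $\varpi(H(t,R\,\cdot))=h_s[g(t)](\log R)/\lambda(t)$. By Duhamel's formula and Lemma~\ref{global}, $H$ is bounded on bounded time intervals, and
\[
H(t+1,R\,\cdot)=\Big(\frac{2+t}{1+t}\Big)^\beta P[H(t,R\,\cdot)]+O\Big(\frac1{1+t}\Big).
\]
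For bounded $\varphi$ and real $z$, write
\[
P\varphi-z=(P-\delta\varpi)(\varphi-z)+\delta\varpi(\varphi-z)+z(P1-1).
\]
By Lemma~\ref{doeblin}, $P-\delta\varpi$ is positive on $\Omega$. So for $R\ge R_0$ we have on $\Omega$
\begin{equation}\label{step}
|P\varphi-z|\le(1-\delta)\sup_{1/L\le|v|\le L}|\varphi-z|+\delta|\varpi(\varphi)-z|+3\eps(\|\varphi\|_\infty+|z|).
\end{equation}

First take $z=0$ and $\eps=\delta/12$, and use the bound on $\|g\|_\infty$ for $|v|\le R_0$. For large $t$ this gives $\|H(t+1)\|_\infty\le(1-\delta/2)\|H(t)\|_\infty+C$. Hence $H$ is bounded.

Now take any $\eps$, and apply \eqref{step} on each shell $\{R'\le|v|\le2R'\}$ with $R'\ge R$, choosing $z=u(t,\log R')$. By slow variation, for large $t$ and $R$,
\[
E(t+1,R)\le(1-\delta)E(t,R/L)+\delta\bar E(t,R)+C\eps .
\]
Iterate $k$ times. For $t$ and $R$ large, depending on $k$ and $\eps$, we get
\[
E(t,R)\le C(1-\delta)^k+C\eps/\delta+\sup_{t/2\le\tau\le t}\bar E(\tau,\sqrt R).
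\]
Choosing $k$ large and $\eps$ small completes the proof.
\end{proof}

\subsection{Evolution of the relative density}

\begin{theorem}\label{main}
Assume \eqref{H}, let $f_0$ be normalized, and define $U$ by \eqref{U}. If $f_0\le Cf_\infty$ for some $C$, then
\[
\lim_{t\to\infty}\ \sup_{v\in\R^3}\Big|\frac{f(t,v)}{f_\infty(v)}-U(t,\log|v|)\Big|=0 .
\]
Otherwise $f(t)$ is not bounded by a multiple of $f_\infty$ at any time.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{upgrade} with $s=s_1=s_*$, $\beta=0$, $g=f$, $q=0$ and $u=\kappa U$. Its hypotheses hold by Lemma~\ref{sup} and Theorem~\ref{measure}. By \eqref{hU} we get
\[
4\pi|v|^{3+s_*}f(t,v)-\kappa U(t,\log|v|)\to0\qquad\text{as }\min(t,|v|)\to\infty .
\]
Together with \eqref{tail}, this is the claim for large $|v|$. On bounded sets, $f/f_\infty\to1$ uniformly by Lemma~\ref{sup}, and also $U\to1$ uniformly. The last assertion follows from $f(t)\ge e^{-t}f_0$.
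\end{proof}

\begin{corollary}\label{thin}
Suppose that $f_0\le Cf_\infty$ and $F(0,R)=o(R^{-s_*})$. Then
\[
f(t,v)/f_\infty(v)=\mu_t\big((\log|v|,\infty)\big)+o(1)\qquad\text{uniformly in }v .
\]
If $S''(s_*)<\infty$, then \eqref{front} holds. In that case $f/f_\infty\to1$ uniformly on $\{|v|\le R(t)\}$ if and only if $(ct-\log R(t))/\sqrt t\to+\infty$.
\end{corollary}

\begin{proof}
The bounded function $U_0-\one_{(-\infty,0)}$ vanishes at $\pm\infty$, which gives the first claim. The others follow from the central limit theorem for $\mu_t$.
\end{proof}

\subsection{Exact asymptotics on both sides of the front}

Behind the front, the exponent $S(s)=\mathfrak A(s-2)-1$ of the Fourier estimates in \cite{CCT} governs the pointwise error.

\begin{theorem}\label{behind}
Assume \eqref{H}, and let $f_0\le Cf_\infty$ be normalized. There is $s_0<s_*$ such that, for $s_0<s<s_*$, the limit
\[
B(s)=\lim_{t\to\infty}e^{-S(s)t}\big(M_s(f(t))-M_s(f_\infty)\big)
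\]
exists and, uniformly in $v\in\R^3$,
\[
|v|^{3+s}\big(f(t,v)-f_\infty(v)\big)=\frac{e^{S(s)t}}{4\pi\sqrt t}\Big(B(s)N_s(t,\log|v|)+o(1)\Big).
\]
If $F(0,R)=o(R^{-s_*})$, then $s_0$ can be chosen so that $B(s)<0$. In that case $\|f(t)-f_\infty\|_{(s)}$ is asymptotic to a positive multiple of $t^{-1/2}e^{S(s)t}$.
\end{theorem}

\begin{proof}
The difference $d=f-f_\infty$ solves $\partial_td=\K_td-d+q$ with $q=\K[d]f_\infty$. By Lemmas~\ref{sup}, \ref{global} and \ref{defect}~i), there is $\theta>0$ such that, for all $s\in[2,s_*]$,
\[
\|d(t)\|_\infty+\|q(t)\|_{(s)}+\|r_s[f(t)]-r_s[f_\infty]\|_\W\le Ce^{-\theta t}.
\]
Choose $s_0>2$ so that $S>-\theta/2$ and $S'>0$ on $(s_0,s_*)$. By \eqref{mom},
\begin{equation}\label{B}
B(s)=M_s(f_0)-M_s(f_\infty)+\int_0^\infty e^{-S(s)\tau}\big(\RR_s[f(\tau)]-\RR_s[f_\infty]\big)\,d\tau .
\end{equation}

Subtract the identities \eqref{duh} for $f$ and $f_\infty$, and apply Lemma~\ref{source} with $\eps=1$. It shows that $\sqrt{1+t}\,e^{-S(s)t}h_s[d(t)]$ is bounded and equals $B(s)N_s+o(1)$ uniformly. Proposition~\ref{upgrade}, with $\beta=1/2$, then gives the expansion for large $|v|$. For bounded $|v|$, both $\sqrt t\,e^{-S(s)t}d$ and $N_s(t,\log|v|)$ tend to zero uniformly.

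As $s\uparrow s_*$, the integral in \eqref{B} stays bounded, and $(s_*-s)M_s(f_\infty)\to\kappa$ by \eqref{tail}. If $F(0,R)=o(R^{-s_*})$, then $(s_*-s)M_s(f_0)\to0$. So $B(s)<0$ near $s_*$.
\end{proof}

Ahead of the front, Corollary~\ref{thin} says only that $f/f_\infty$ is small. Further moments give its exact size.

\begin{theorem}\label{ahead}
Assume \eqref{H}. Let $s_*<s_1<s_2$ with $m(s_2)<\infty$, and let $f_0\le C(1+|v|)^{-3-s_2}$ be normalized. Then
\[
\Theta(s)=\frac{s-s_*}\kappa\,\lim_{t\to\infty}e^{-S(s)t}M_s(f(t)),\qquad\Theta(s_*)=1,
\]
defines a positive continuous function on $[s_*,s_1]$. Uniformly on $\{|v|\le e^{S'(s_1)t}\}$,
\[
f(t,v)=(1+o(1))\,f_\infty(v)\,G(t,\log|v|).
\]
Here $G(t,y)=\Phi\big((ct-y)/\sqrt{S''(s_*)t}\,\big)$ for $y\le ct$. For $y=S'(s)t$ with $s\in(s_*,s_1]$,
\[
G(t,y)=\Theta(s)\,e^{S(s)t-(s-s_*)y}\,e^{z^2/2}\,\Phi(-z),\qquad z=(s-s_*)\sqrt{S''(s)\,t}.
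\]
\end{theorem}

\begin{proof}
Let $\eps=s-s_*>0$, so that $S(s)\ge c\eps$. By \eqref{mom}, the function $X=M_s(f(t))^{1/s}$ satisfies $|X'-S(s)X/s|\le C$. Hence $M_s(f(t))\le Ce^{S(s)t}$, uniformly for $\eps\ge1/2$. For $\eps\le1/2$, the moment $M_{s-1}(f(t))$ is bounded by Lemma~\ref{weak}. In both cases Lemma~\ref{defect}~i) gives
\[
e^{-S(s)\tau}\|r_s[f(\tau)]\|_\W\le Ce^{-c\eps\tau/s_1}.
\]
So the limit defining $\Theta$ exists, and
\[
\kappa\,\Theta(s)=\eps M_s(f_0)+\frac\eps{S(s)}\int_0^\infty e^{-\tau}\,\RR_s\big[f(\tau/S(s))\big]\,d\tau .
\]
By Lemma~\ref{defect}~ii), this is continuous in $s$ and tends to $\RR_{s_*}[f_\infty]/c=\kappa$ as $\eps\to0$.

Since $M_s(f_\infty)=\infty$, weak convergence forces $X\to\infty$. The differential inequality for $X$ then gives $\liminf e^{-S(s)t/s}X>0$. Thus $\Theta(s)>0$.

We now apply Lemma~\ref{source} to \eqref{duh}. The map $s\mapsto h_s[f_0]$ is continuous from $[s_*,s_1]$ to $\W$. Compactness of the source terms follows from Lemma~\ref{defect}~ii). For $\eps\le1/2$, use $p=s_*-1/4$ at all times. For $\eps\ge1/2$, use $p=s_1$ on the time interval $[0,2T]$.

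Next apply Proposition~\ref{upgrade} with $g=\eps f$, $q=0$, $\beta=1/2$ and $u=\kappa\Theta(s)N_s$. Its hypotheses hold uniformly in $s$, because $\eps\sqrt{1+t}\le Ce^{S(s)t}$. We obtain
\[
4\pi\eps\sqrt t\,e^{-S(s)t}|v|^{3+s}f(t,v)-\kappa\,\Theta(s)N_s(t,\log|v|)\to0
\]
uniformly as $\eps\sqrt t\to\infty$ and $|v|\to\infty$. By continuity in $s$, one null set of velocities serves for all $s$. Take $y=\log|v|=S'(s)t$ and use \eqref{tail}. As $z\to\infty$,
\[
\frac{f(t,v)}{f_\infty(v)}=(1+o(1))\,\frac{\Theta(s)\,e^{S(s)t-\eps y}}{z\sqrt{2\pi}}=(1+o(1))\,G(t,y).
\]

If instead $z$ stays bounded as $t\to\infty$, then $\eps\to0$. Taylor's formula gives
\[
S(s)t-\eps y=-\frac{z^2}2+o(1),\qquad\frac{ct-y}{\sqrt{S''(s_*)t}}=-z+o(1).
\]
So $G=\Phi(-z)+o(1)$ is bounded from below, and the claim follows from \eqref{front}. The same applies when $y\le ct$, where $G\ge1/2$. Every sequence $(t_n,v_n)$ with $t_n\to\infty$ has a subsequence in one of these three regimes, which proves uniformity.
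\end{proof}

\begin{remark}
Three questions are not treated here. They are the exact error far behind the front (the range $s\le s_0$), an equivalent of $f$ when $\log|v|/t\to\infty$, and heavy-tailed laws of $\et$ that violate \eqref{H}. In the last case, Theorem~\ref{steady} shows that no finite-energy steady state has a pure power tail.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Ark} L. Arkeryd, $L^\infty$ estimates for the space-homogeneous Boltzmann equation, \emph{J. Stat. Phys.} 31 (1983).

\bibitem{BL} F. Bassetti, L. Ladelli, Large deviations for the solution of a Kac-type kinetic equation, arXiv:1210.4468.

\bibitem{BLM} F. Bassetti, L. Ladelli, D. Matthes, Infinite energy solutions to inelastic homogeneous Boltzmann equations, \emph{Electron. J. Probab.} 20 (2015), no.~89.

\bibitem{BM} F. Bassetti, D. Matthes, Homogeneous kinetic equations for probabilistic linear collisions in multiple space dimensions, arXiv:1105.2504.

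\bibitem{BNM} E. Ben-Naim, J. Machta, Stationary states and energy cascades in inelastic gases, \emph{Phys. Rev. Lett.} 94 (2005).

\bibitem{BCG} A. V. Bobylev, J. A. Carrillo, I. M. Gamba, On some properties of kinetic and hydrodynamic equations for inelastic interactions, \emph{J. Stat. Phys.} 98 (2000).

\bibitem{BG} A. V. Bobylev, I. M. Gamba, Boltzmann equations for mixtures of Maxwell gases: exact solutions and power like tails, \emph{J. Stat. Phys.} 124 (2006).

\bibitem{BD} F. Bouchut, L. Desvillettes, A proof of the smoothing properties of the positive part of Boltzmann's kernel, \emph{Rev. Mat. Iberoamericana} 14 (1998).

\bibitem{BCDZ} D. Buraczewski, J. F. Collamore, E. Damek, J. Zienkiewicz, Large deviation estimates for exceedance times of perpetuity sequences and their dual processes, \emph{Ann. Probab.} 44 (2016); arXiv:1411.7693.

\bibitem{BDMM} D. Buraczewski, E. Damek, S. Mentemeier, M. Mirek, Heavy tailed solutions of multivariate smoothing transforms, \emph{Stochastic Process. Appl.} 123 (2013); arXiv:1206.1709.

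\bibitem{BMa} D. Buraczewski, M. Ma\'slanka, Large deviation estimates for branching random walks, arXiv:1708.06540.

\bibitem{Car} T. Carleman, Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann, \emph{Acta Math.} 60 (1933).

\bibitem{CCC} E. A. Carlen, J. A. Carrillo, M. C. Carvalho, Strong convergence towards homogeneous cooling states for dissipative Maxwell models, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

\bibitem{CCT} J. A. Carrillo, S. Cordier, G. Toscani, Over-populated tails for conservative-in-the-mean inelastic Maxwell models, arXiv:0801.2626.

\bibitem{CRM} X. Chen, L. de Raph\'elis, H. Ma, Branching random walk conditioned on large martingale limit, arXiv:2408.05538.

\bibitem{DL} R. Durrett, T. M. Liggett, Fixed points of the smoothing transformation, \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983).

\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

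\bibitem{FPTT} G. Furioli, A. Pulvirenti, E. Terraneo, G. Toscani, Convergence to self-similarity for the Boltzmann equation for strongly inelastic Maxwell molecules, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010).

\bibitem{Gol} C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, \emph{Ann. Appl. Probab.} 1 (1991).

\bibitem{Gui} Y. Guivarc'h, Sur une extension de la notion de loi semi-stable, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 26 (1990).

\bibitem{JO} P. R. Jelenkovi\'c, M. Olvera-Cravioto, Implicit renewal theory and power tails on trees, \emph{Adv. Appl. Probab.} 44 (2012).

\bibitem{Liu} Q. Liu, On generalized multiplicative cascades, \emph{Stochastic Process. Appl.} 86 (2000).

\bibitem{Lyo} R. Lyons, A simple path to Biggins' martingale convergence for branching random walk, in \emph{Classical and Modern Branching Processes}, Springer, 1997.

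\bibitem{Sto} C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, \emph{Ann. Math. Statist.} 36 (1965).

\end{thebibliography}
\end{document}
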